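\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{disc}[theorem]{Discussion}
\newtheorem{qst}[theorem]{Question}

\newcommand{\mch}{\mathcal{H}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\Ldim}{\operatorname{Ldim}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[The algorithmic unstable formula theorem]{A short proof of the algorithmic unstable formula theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Algorithmic Unstable Formula Theorem of Malliaris and Moran characterizes Littlestone classes by counting, sampling, half-graphs, majorities, and five kinds of stable learning. Its proof combines the main results of several earlier papers. We give a short, self-contained proof of the whole theorem. First, two independent copies of an online learner either agree on an accurate hypothesis or have an even chance of finding a new mistake. This gives frequent hypotheses by a single recurrence. Second, a learner for large half-graphs reveals its sample points through the local averages of its output. This gives the lower bounds for privacy, information and PAC-Bayes stability at once, from Ramsey's theorem and the parallelogram law.
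\end{abstract}

\maketitle

\section{Introduction}

Finite Littlestone dimension characterizes online learnability \cite{littlestone,bdps} and also private learnability \cite{ABLMM}. In model theory the same condition is called stability, and Shelah's Unstable Formula Theorem \cite[II.2.2]{shelah} lists its many equivalent forms.

Malliaris and Moran \cite{MM} gave an algorithmic counterpart of Shelah's list, stated as Theorem \ref{t:main} below. Their proof shows that each item is equivalent to finite Littlestone dimension, mostly by quoting a separate theorem for each. It uses both directions of the characterization of private learning \cite{almm,BLM}, a PAC-Bayes lower bound \cite{lm20}, an information upper bound \cite{PNG}, the adversarial law of large numbers \cite{adversarial}, and the theory of universal learning \cite{universal}, as well as results from \cite{bdps,hodges,agnostic}.

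Here we prove the theorem without assuming any of these results, or any lemma of \cite{MM}. We quote only the textbook statements in Fact \ref{f:tools} and, for uncountable domains, a measurable selection theorem. The simplification comes mainly from two arguments. Theorem \ref{t:frequent} produces an accurate hypothesis that is output frequently, and the four stable PAC learners then come from a vote. Theorem \ref{t:trace} replaces the separate lower bounds of \cite{almm} and \cite{lm20} by one statement. In \S\ref{s:motiv} we compare both with the closest earlier proofs, including those of 2026, and say which ideas are borrowed.

Theorem \ref{t:main} includes the two other principal results of \cite{MM}, on stable PEC learning and on approximations. Like the original, it is a qualitative equivalence. We do not try to recover the best known sample sizes or rates, which are not part of its statement.

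\setcounter{tocdepth}{1}
\tableofcontents

\section{Background on mistakes and half-graphs}

Throughout, $\mch\subseteq\{0,1\}^X$ is a nonempty class. A \emph{hypothesis} is any function $X\to\{0,1\}$, and an \emph{example} is a pair $(x,y)\in X\times\{0,1\}$. For a class $V$ and a finite sequence $\sigma$ of examples, $V_\sigma$ is the set of members of $V$ that agree with $\sigma$. We call $\sigma$ \emph{realizable} if $\mch_\sigma\neq\emptyset$. As in \cite{MM}, either $X$ is countable or the standard measurability assumption holds. The second case is treated in the Appendix.

Label the internal nodes of a complete binary tree by points of $X$. A branch is then a sequence of examples, each consisting of a node and the direction taken there. The tree is \emph{shattered} if all its branches are realizable. The supremum of the depths of shattered trees is $\Ldim(\mch)$, with $\Ldim(\emptyset)=-1$, and $\mch$ is a \emph{Littlestone class} if this is finite. Joining two trees under a new root $x$ shows that if $0\le\Ldim(V)<\infty$, then
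\begin{equation}\label{e:drop}
\min\bigl\{\Ldim(V_{(x,0)}),\ \Ldim(V_{(x,1)})\bigr\}<\Ldim(V).
\end{equation}

\begin{defn}
A \emph{lazy learner} assigns a hypothesis $f_\sigma$ to each finite sequence $\sigma$ of examples. It is run by storing only the sequence $\sigma$ of examples it has misclassified, and predicting with $f_\sigma$. It has \emph{mistake bound} $d$ if it makes at most $d$ mistakes on every realizable sequence. The \emph{standard optimal algorithm} (SOA) is the lazy learner for which $f_\sigma(x)$ is the label $y$ maximizing $\Ldim((\mch_\sigma)_{(x,y)})$, with ties resolved as $1$.
\end{defn}

\begin{lemma}[Littlestone \cite{littlestone}]\label{l:soa}
If $\Ldim(\mch)\le d$, the SOA has mistake bound $d$. If some lazy learner has mistake bound $d$, then $\Ldim(\mch)\le d$.
\end{lemma}

\begin{proof}
By \eqref{e:drop}, each mistake of the SOA lowers $\Ldim(\mch_\sigma)$. Conversely, descend a shattered tree, always taking the direction opposite to the prediction.
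\end{proof}

A \emph{half-graph of size $k$} consists of $x_1,\dots,x_k\in X$ and $h_1,\dots,h_k\in\mch$ such that $h_j(x_i)=1$ exactly when $i<j$. The next lemma is due to Shelah and Hodges, see \cite[6.7.9]{hodges}. We prove it with a learner that only looks up consistent hypotheses, in the spirit of \cite{assos,KS}.

\begin{lemma}\label{l:half}
$\mch$ is a Littlestone class if and only if its half-graphs have bounded size.
\end{lemma}

\begin{proof}
Binary search in a half-graph of size $2^d$ gives a shattered tree of depth $d$.

Suppose there is no half-graph of size $k$. Our learner keeps a finite binary tree labeled by members of $\mch$, initially a single node. A point $x$ descends from the root, leaving each node $h$ in direction $h(x)$. When the required child is missing, the learner predicts this last value $h(x)$. If the prediction is wrong, it creates the missing child and labels it by a member of $\mch$ that agrees with all the stored examples.

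Take a path $h_0,\dots,h_m$ from the root, with directions $b_0,\dots,b_{m-1}$. Let $x_i$ be the point that created $h_{i+1}$. Then
\[
h_j(x_i)=b_j\quad(j\le i),\qquad h_j(x_i)=1-b_i\quad(j>i).
\]
The indices with $b_i=0$ form a half-graph. So do those with $b_i=1$, after reversing the order and shifting by one, which loses one pair. Hence $m\le 2k-1$, and the tree has fewer than $4^k$ nodes. Each mistake adds a node, so Lemma \ref{l:soa} applies.
\end{proof}

\section{Background on approximations and privacy}

For a distribution $D$ on examples, put $L_D(h)=\Pr_{(x,y)\sim D}[h(x)\ne y]$. We call $D$ \emph{realizable} if $\inf_{h\in\mch}L_D(h)=0$. A \emph{rule} $\mca$ is a possibly randomized map from samples to hypotheses, which need not lie in $\mch$. It gives \emph{$(\alpha,\beta,n)$-approximations} if, for every realizable $D$ and $S\sim D^n$, we have $L_D(\mca(S))\le\beta$ with probability at least $1-\alpha$. Its expected loss is then at most $\alpha+\beta$.

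\begin{defn}\label{d:approx}
$\mch$ has approximations of one of the following kinds if there is a rule $\mca$ that, for all $\alpha,\beta>0$, gives $(\alpha,\beta,n)$-approximations at some $n$ where the stated condition holds for every realizable $D$. The parameters $\eta>0$, $\eps>0$, $r(n)=o(n)$ and $\delta(n)=n^{-\omega(1)}$ are fixed together with $\mca$.
\begin{enumerate}
\item \emph{Globally stable}: some hypothesis $g$ has $\Pr[\mca(S)=g]\ge\eta$.
\item \emph{Information stable}: the mutual information $I(S;\mca(S))$ is at most $r(n)$.
\item \emph{PAC-Bayes stable}: $\Ex_S\kl(\mca(S)\,\|\,P)\le r(n)$ for some distribution $P$ on hypotheses, which may depend on $D$. Here $\mca(S)$ stands for the law of the output given $S$.
\item \emph{Differentially private}: $\mca$ is \emph{$(\eps,\delta(n))$-private}, meaning that
\[
\Pr[\mca(T)\in E]\le e^\eps\Pr[\mca(T')\in E]+\delta(n)
\]
for all events $E$ and all samples $T,T'$ of size $n$ that differ in one place.
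\end{enumerate}
\end{defn}

The fifth kind of stability is the one introduced in \cite{MM}.

\begin{defn}\label{d:pec}
A deterministic rule is a \emph{probably eventually correct (PEC) learner with at most $d$ mind changes} if the following holds almost surely for every realizable $D$. Along the prefixes of an infinite i.i.d.\ sequence from $D$, the output changes at most $d$ times, and its final value has loss zero. If such a rule exists for some $d$, then $\mch$ has \emph{eventually stable} approximations.
\end{defn}

\begin{fact}\label{f:tools} We use the following standard results.
\begin{enumerate}
\item \emph{(Ramsey)} For all $s,c,M$, every $c$-coloring of the $s$-subsets of a large enough finite set is constant on the $s$-subsets of some set of size $M$.
\item \emph{(Azuma)} A martingale starting at $0$, with $m$ increments in $[-1,1]$, ends outside $[-t,t]$ with probability at most $2e^{-t^2/(2m)}$.
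\item \emph{(Donsker--Varadhan)} $\Ex_Q\,\phi\le\kl(Q\,\|\,P)+\log\Ex_P\,e^\phi$ for bounded measurable $\phi$.
\item \emph{(Exponential weights, \cite[Theorem 2.2]{CL})} In predicting $n$ bits with the advice of $N$ experts, some randomized strategy makes, in expectation, at most $\sqrt{(n/2)\log N}$ more mistakes than the best expert.
\end{enumerate}
\end{fact}

\section{Motivation for the new proof}\label{s:motiv}

Most of the work behind Theorem \ref{t:main} concerns Definition \ref{d:approx}. We review how each direction has been proved.

\subsection{Prior work: constructing stable learners}
Bun, Livni and Moran \cite{BLM} force the SOA to make mistakes by a tournament. They resample two runs until the outputs differ, and then guess the label of a point of disagreement. Resampling may use unboundedly many examples, so they estimate its expected cost and truncate it. A further argument shows that a frequent output is accurate. The later constructions of Ghazi, Golowich, Kumar and Manurangsi \cite{GGKM}, Lyu \cite{lyu}, and Moran and Yan \cite{MY} give far better sample sizes for private learning. They rely on additional structure: irreducible classes, decompositions, or a rank on predictors with accompanying counting bounds.

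Theorem \ref{t:frequent} keeps the tournament idea of \cite{BLM}, but plays each match once and counts agreement on an inaccurate hypothesis as progress too. This removes the resampling, the cost estimate, the truncation and the separate accuracy argument. For the passage to information stability, the idea of outputting a repeated hypothesis comes from Pradeep, Nachum and Gastpar \cite{PNG}. For privacy we use a version of the sparse exponential mechanism of \cite{GKM}, in place of the two mechanisms composed in \cite{BLM}.

\subsection{Prior work: lower bounds}
Alon, Livni, Malliaris and Moran \cite{almm} use Ramsey's theorem to make the mean prediction of a threshold learner approximately a step function. They select a large step, vary the sample point responsible for it, and locate that point by binary search over many independent outputs. Livni and Moran \cite{lm20} adapt this to PAC-Bayes bounds. This takes a separate argument, which conditions on the order type of a random sample and controls the interval in which the selected point can move. Recently Dharangutte and Sanyal \cite{DS} replaced the binary search in the privacy bound by the discrete Hilbert inequality, reaching $\delta\le c/n$. Theirs is the simplest earlier proof of that bound we know, and the closest to ours.

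\begin{qst}
Does one property of accurate threshold learners account for both lower bounds?
\end{qst}

Theorem \ref{t:trace} gives such a property. We keep the Ramsey step of \cite{almm} and the hard distribution of \cite{lm20}, and then sum one bounded statistic over all the sample points. No step has to be selected, and there is no conditioning on order types. Each lower bound follows from one inequality. Tests of this form are familiar from fingerprinting \cite{BUV}, which has also been used for information lower bounds \cite{livni}. The estimate on our statistic is the usual dyadic energy argument; compare Drucker \cite{drucker}.

\section{Littlestone classes have frequent hypotheses}\label{s:frequent}

\begin{defn}
$\mch$ has \emph{frequent hypotheses} if there is $\eta>0$ with the following property. For every $m\ge1$ there is a rule $\mcb_m$, using a fixed number $s_m$ of examples, such that for every realizable $D$ some hypothesis $g$ satisfies
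\[
L_D(g)\le\frac1{2m}\qquad\text{and}\qquad\Pr[\mcb_m(S)=g]\ge\eta.
\]
Nothing is required of the other outputs of $\mcb_m$.
\end{defn}

\begin{theorem}[Frequent hypotheses]\label{t:frequent}
Every Littlestone class has frequent hypotheses, with $s_m=O(m)$.
\end{theorem}

\begin{theorem}[Voting]\label{t:vote}
A class with frequent hypotheses has globally stable and information stable approximations. If $s_m=O(m)$, it also has differentially private approximations, for any given $\eps\in(0,1]$.
\end{theorem}

\begin{theorem}[Stable PEC learning, \cite{MM}]\label{t:pec}
$\mch$ has a PEC learner with at most $d$ mind changes if and only if $\Ldim(\mch)\le d$. In that case the SOA is such a learner.
\end{theorem}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{t:frequent}]
Fix a lazy learner with mistake bound $d$. Whenever $f_\sigma\ne f_{\sigma'}$, fix a point $x(\sigma,\sigma')=x(\sigma',\sigma)$ at which they differ. We define random sequences $\sigma_0,\sigma_1,\dots$, with $\sigma_0$ empty. To generate $\sigma_{k+1}$, take independent copies $\sigma,\sigma'$ of $\sigma_k$ and $4m$ fresh examples, and extend $\sigma$ as follows.
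\begin{itemize}
\item If $f_\sigma\ne f_{\sigma'}$, append $(x,f_{\sigma'}(x))$, where $x=x(\sigma,\sigma')$.
\item If $f_\sigma=f_{\sigma'}$, append the first fresh example misclassified by $f_\sigma$, if there is one.
\end{itemize}
Generating $\sigma_k$ uses $4m(2^k-1)$ examples. The rule $\mcb_m$ outputs $f_{\sigma_k}$ for a uniformly random $k\in\{0,\dots,d\}$.

Fix a realizable $D$, and choose $c\in\mch$ with $4mL_D(c)\le1/4$. Call $\sigma_k$ \emph{sound} if it has length $k$ and agrees with $c$, and let $p_k$ be the probability of this. Every appended example is a mistake, so $p_0=1$ and $p_{d+1}=0$. Call $g$ \emph{accurate} if $L_D(g)\le1/(2m)$. Let $\theta$ be the supremum of $\Pr[f_{\sigma_k}=g]$ over all $k\le d$ and all accurate $g$. We claim that
\begin{equation}\label{e:rec}
p_{k+1}\ge\tfrac12\,(p_k^2-\theta)\qquad(0\le k\le d).
\end{equation}

Both copies are sound with probability $p_k^2$. They give the same accurate hypothesis with probability at most $\theta$, as we see by conditioning on $\sigma$. So with probability at least $p_k^2-\theta$, both are sound and one of two cases holds.
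\begin{itemize}
\item The hypotheses differ. Exactly one of them agrees with $c$ at $x(\sigma,\sigma')$. By symmetry it is $f_{\sigma'}$ with conditional probability $1/2$.
\item The hypotheses are equal and not accurate. The fresh examples contain a mistake except with probability $e^{-2}<1/4$, and they all agree with $c$ except with probability $1/4$.
\end{itemize}
In each case $\sigma_{k+1}$ is sound with conditional probability at least $1/2$. This proves \eqref{e:rec}.

Put $q_k=4^{1-2^k}$, so that $q_0=1$ and $q_{k+1}=q_k^2/4$. If $\theta\le q_d^2/2$, then \eqref{e:rec} gives $p_k\ge q_k$ for all $k\le d+1$ by induction, contradicting $p_{d+1}=0$. Hence $\theta>q_d^2/2$, and we may take $\eta=q_d^2/(2d+2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vote}]
Given $n$ examples, take the largest $m$ with $m(s_m+m)\le n$. (If there is none, output the zero function.) Then $m\to\infty$ as $n\to\infty$. Form $m$ disjoint blocks of $s_m+m$ examples. Each block runs $\mcb_m$ on its first $s_m$ examples. It \emph{votes} for the result if that hypothesis is correct on its other $m$ examples, and otherwise abstains.

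For any fixed $\beta>0$, the probability that a hypothesis of loss greater than $\beta$ gets a vote is at most $me^{-\beta m}$, which tends to $0$. Each block votes for $g$ with probability at least $\eta(1-\frac1{2m})^m\ge\eta/2$. So by Chebyshev's inequality, $g$ gets at least $\eta m/4$ votes with probability tending to $1$. These limits are uniform in $D$. To obtain approximations it therefore suffices to output, with probability tending to $1$, a hypothesis that got a vote.

\smallskip
\emph{Global and information stability.} Output the first hypothesis to get two votes, or the zero function if there is none. This gives approximations. For $m\ge2$ it outputs $g$ with probability at least $\eta^2/4$, since the first two blocks may both vote for $g$.

Let $p(h)$ be the probability that a given block votes for $h$, and $q(h)$ the probability that $h$ is output. Almost surely the output is zero or lies in the countable set where $p>0$. For $h\ne0$ we have $q(h)\le m^2p(h)^2$. Mutual information is at most entropy, so Jensen's inequality gives
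\[
I(S;\mca(S))\le2\sum_hq(h)\log\frac1{\sqrt{q(h)}}\le2\log\sum_h\sqrt{q(h)}\le2\log(m+1)=o(n).
\]

\smallskip
\emph{Privacy.} Put $b=e^{\eps/2}<2$ and $W=b^{\sqrt m}$. Give weight $b^v-1$ to each hypothesis with $v$ votes, and an extra weight $W$ to the zero function. Output a hypothesis with probability proportional to its weight. This gives approximations, because $W/(b^{\eta m/4}-1)\to0$.

Fix the internal randomness of the blocks and change one example. Let $w,w'$ be the weights before and after the change, with totals $Z,Z'\ge W$. At most one weight increases. It does so by $(b-1)b^v$, where $v$ is the old number of votes, and $b^v\le Z$. Hence $w'(E)\le b\,w(E)+1$ for every $E$, and $Z'\le bZ$. By symmetry $Z\le bZ'$, so
\[
\frac{w'(E)}{Z'}\le b^2\,\frac{w(E)}Z+\frac1W.
\]
Averaging over the internal randomness shows that the rule is $(\eps,1/W)$-private. If $s_m=O(m)$, then $m=\Omega(\sqrt n)$, so $1/W=n^{-\omega(1)}$.
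\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pec}]
Suppose $\Ldim(\mch)\le d$ and $D$ is realizable. The first $n$ examples fail to be realizable with probability at most $n\inf_{h\in\mch}L_D(h)=0$. So almost surely the SOA makes at most $d$ mistakes, and hence at most $d$ mind changes. At any fixed time, if its current hypothesis has positive loss, then almost surely it makes another mistake later. Its final hypothesis therefore has loss zero almost surely.

The converse is the argument of \cite{MM}, which resembles the locking sequences of \cite{blum}. Let $\mca$ be a PEC learner with at most $d$ mind changes, and let $\tau$ be a nonempty realizable sequence. An i.i.d.\ sequence drawn uniformly from the examples of $\tau$ begins with $\tau$ with positive probability. So $\tau$ has a finite extension $\tau^+$, using the same examples, along which $\mca$ changes at most $d$ times and with which $\mca(\tau^+)$ agrees.

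Descend a shattered tree, starting with $\sigma$ empty. At a node $x$, take direction $y=1-\mca(\sigma)(x)$ and replace $\sigma$ by $(\sigma^\smallfrown(x,y))^+$. Every step changes $\mca(\sigma)$, so the depth is at most $d$.
\end{proof}

\section{Learners for half-graphs can be traced}

We now construct a score $J(h,x)$ that is small at a fresh point, whatever $h$ is, but is not small at the points on which $h$ was trained.

\begin{theorem}[Tracing]\label{t:trace}
Suppose $\mch$ has half-graphs of every size. Let $\mca$ be a rule that, given $n$ examples, has expected loss at most $1/4$ on every realizable distribution. Then for every $\gamma>0$ there are a finitely supported realizable $D$ and a function $J(h,x)\in[0,1]$ such that
\begin{enumerate}
\item[(a)] $\Ex_{(x,y)\sim D}\,J(h,x)\le\gamma$ for every hypothesis $h$;
\item[(b)] $\Ex\sum_{i=1}^nJ(\mca(S),x_i)\ge\frac12-\gamma$, where $S=((x_i,y_i))_{i\le n}\sim D^n$.
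\end{enumerate}
\end{theorem}

\begin{cor}\label{c:lower}
A class with PAC-Bayes stable or differentially private approximations is a Littlestone class.
\end{cor}

The score compares the averages of $h$ on the two sides of a point, at many scales. Fix positive integers $K,M$. For $f:\mathbb{Z}/M\mathbb{Z}\to[0,1]$, put
\[
a_k(t)=\frac1{2^k}\sum_{s=0}^{2^k-1}f(t+s),\qquad
J(f,t)=\frac1K\sum_{k=0}^{K-1}\bigl|a_k(t)-a_k(t-2^k)\bigr|.
\]
Then $J(f,t)\in[0,1]$, and $J$ is convex in $f$.

\begin{lemma}\label{l:energy}
For every $f$ and uniformly random $t$, we have $\Ex_tJ(f,t)\le2/\sqrt K$.
\end{lemma}

\begin{disc}
The lemma says that any function looks continuous at most points and most scales. Ramsey's theorem will make the mean output of $\mca$ nearly constant between consecutive sample points. If $\mca$ is accurate, this mean must change somewhere, so it has to jump at the sample points.
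\end{disc}

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{l:energy}]
The mean of $a_k(t)$ and $a_k(t-2^k)$ is $a_{k+1}(t-2^k)$. By the parallelogram law and translation invariance,
\[
\Ex_t\bigl(a_k(t)-a_k(t-2^k)\bigr)^2=4\bigl(\Ex_t\,a_k(t)^2-\Ex_t\,a_{k+1}(t)^2\bigr).
\]
The sum over $k<K$ telescopes to at most $4$. Now apply Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:trace}]
We will take $K$ large, and then $M$ even and much larger. For each sample $S$ of size $n$, put
\[
p_S(x)=\Pr[\mca(S)(x)=1],\qquad q_S(x)=\lfloor Kp_S(x)\rfloor/K.
\]
Order the points of a large half-graph by their indices. Color each set $u_0<\dots<u_n$ of these points by the function
\[
(\pi,y)\longmapsto q_S(u_{\pi(0)}),\qquad\text{where } S=\bigl((u_{\pi(i)},y_i)\bigr)_{i=1}^n.
\]
Here $\pi$ ranges over the permutations of $\{0,\dots,n\}$ and $y$ over $\{0,1\}^n$. The number of colors depends only on $n$ and $K$. Ramsey's theorem gives a homogeneous set of size $M$, which we identify in order with $\{0,\dots,M-1\}$, and so with $\mathbb{Z}/M\mathbb{Z}$. If the points of $S$ are distinct members of this set, then $q_S$ is constant on each interval that remains when they are removed.

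Let $D$ be uniform on these $M$ points, with label $1$ on the first half and $0$ on the second. This is realizable. Define $J(h,x)$ by restricting $h$ to the $M$ points. Lemma \ref{l:energy} gives (a) for large $K$.

Call $S$ \emph{spread} if its points are more than $2^K$ away from each other and from $0$ and $M-1$. For such $S$, let $v_0,\dots,v_n$ be the values of $q_S$ on the successive intervals. Let $t$ be the $j$th smallest sample point and let $k<K$. The window $[t-2^k,t)$ lies in interval $j-1$. The window $[t,t+2^k)$ lies in interval $j$, except for the point $t$. So the averages of $p_S$ over the two windows differ by at least $|v_j-v_{j-1}|-1/K-2^{-k}$. Averaging over $k$,
\begin{equation}\label{e:jump}
J(p_S,t)\ge|v_j-v_{j-1}|-3/K.
\end{equation}

Let $\ell(S)$ be the expected loss of $\mca(S)$ given $S$. Then $1-2\ell(S)$ is the average of $p_S$ on the first half minus its average on the second half. For spread $S$ this gives
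\begin{equation}\label{e:acc}
1-2\ell(S)\le\max_jv_j-\min_jv_j+\frac1K+\frac{2n}M.
\end{equation}
Since $\max_jv_j-\min_jv_j\le\sum_j|v_j-v_{j-1}|$, we conclude from \eqref{e:jump} and \eqref{e:acc} that
\[
\sum_{i=1}^nJ(p_S,x_i)\ge1-2\ell(S)-\frac{3n+1}K-\frac{2n}M-\mathbf{1}[S\text{ is not spread}].
\]
This holds for every $S$, as the right side is negative when $S$ is not spread. By convexity, $\Ex[J(\mca(S),x_i)\mid S]\ge J(p_S,x_i)$. Also $\Ex\,\ell(S)\le1/4$, and for fixed $n$ and $K$ the sample is spread with probability tending to $1$ as $M\to\infty$. Taking expectations proves (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:lower}]
Suppose $\mch$ is not Littlestone. By Lemma \ref{l:half}, Theorem \ref{t:trace} applies to every $\mca$ giving $(\alpha,\beta,n)$-approximations with $\alpha+\beta\le1/4$. Fix such $\mca$ and $n$, and take $D$ and $J$ for a given $\gamma$.

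\smallskip
\emph{PAC-Bayes stability.} Let $P$ be the prior for $D$, and let $\lambda>0$. Since $e^{\lambda J}\le1+e^\lambda J$, (a) gives $\Ex_xe^{\lambda J(h,x)}\le1+e^\lambda\gamma$ for every $h$. Apply Fact \ref{f:tools}(3) to $\phi(h)=\lambda\sum_iJ(h,x_i)$ and average over $S$. By (b) and Jensen's inequality,
\[
\lambda\bigl(\tfrac12-\gamma\bigr)\le r(n)+\log\Ex_{h\sim P}\,\Ex_S\,e^{\lambda\sum_iJ(h,x_i)}\le r(n)+n\log(1+e^\lambda\gamma).
\]
Letting $\gamma\to0$ gives $r(n)\ge\lambda/2$ for every $\lambda$, which is impossible.

\smallskip
\emph{Privacy.} Let $S^i$ be $S$ with its $i$th example replaced by a fixed one, so that $\mca(S^i)$ is independent of $x_i$. The privacy inequality extends from events to $[0,1]$-valued functions, by integrating over level sets. Hence
\[
\tfrac12-\gamma\le\sum_{i=1}^n\Bigl(e^\eps\,\Ex\,J(\mca(S^i),x_i)+\delta(n)\Bigr)\le ne^\eps\gamma+n\delta(n).
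\]
Letting $\gamma\to0$ gives $\delta(n)\ge1/(2n)$.

This contradicts $\delta(n)=n^{-\omega(1)}$, provided that $n\to\infty$ as $\alpha+\beta\to0$. To check this, take two members of $\mch$ that agree at $x$ and differ at $x'$. Use each to label the uniform distribution on $\{x,x'\}$. With probability $2^{-n}$ the sample contains only $x$, and it is then the same in both cases. So in one case the expected loss is at least $2^{-n-2}$, and thus $\alpha+\beta\ge2^{-n-2}$.
\end{proof}

\section{The Algorithmic Unstable Formula Theorem}

It remains to define the other items in the theorem. We start with counting and sampling.

\begin{defn}
$\mch$ satisfies the \emph{online Sauer--Shelah--Perles lemma} if there is $d$ such that, for each $n$, some family of at most $\binom n{\le d}$ functions $e:X^\star\to\{0,1\}$ covers all realizable sequences of length $n$. We call these functions \emph{experts}, and $e$ \emph{covers} $((x_i,y_i))_{i\le n}$ if $e(x_1,\dots,x_i)=y_i$ for all $i$.
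\end{defn}

\begin{defn}
Let $I$ be a uniformly random $n$-subset of $[N]=\{1,\dots,N\}$. An adversary presents $x_1,\dots,x_N$, and learns whether $i\in I$ just after presenting $x_i$. Put
\[
\Delta=\sup_{h\in\mch}\Bigl|\frac1n\sum_{i\in I}h(x_i)-\frac1N\sum_{i\le N}h(x_i)\Bigr|.
\]
$\mch$ has \emph{online $\eps$-approximations} if $\Delta\to0$ in probability as $n\to\infty$, uniformly over $N\ge n$ and over adversaries.
\end{defn}

\begin{defn}
$\mch$ is \emph{online learnable} if there are randomized online predictors whose expected number of mistakes, on every sequence of $n$ examples, exceeds that of the best member of $\mch$ by at most $o(n)$. (The proof below applies equally if only realizable sequences are allowed.)
\end{defn}

Next come the two notions of majority.

\begin{defn}
A finite $A\subseteq X$ is \emph{$\eps$-good} if each $h\in\mch$ takes one of the two labels on fewer than $\eps|A|$ points of $A$. $\mch$ has \emph{linear-sized good subsets} if for each $\eps\in(0,\frac12)$ there is $c>0$ such that every finite nonempty $Y\subseteq X$ has an $\eps$-good subset of size at least $c|Y|$.\footnote{The size is printed as $|Y|^c$ in \cite{MM}. We follow the name of the property and \cite{agnostic}, from which it is taken. Our proof also covers the reading $|Y|^c$ with $c>0$, for all large $Y$.}
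\end{defn}

\begin{defn}
An \emph{axiomatic notion of largeness} is a relation ``$B$ is large in $A$'', for $B\subseteq A\subseteq\mch$ with $A\ne\emptyset$, satisfying the following.\footnote{In \cite{MM} this item is a pointer to \cite[Definition 7.7]{agnostic}. Our list is a paraphrase and has not been collated with the printed wording there. The implication to finite Littlestone dimension uses only (iii) and (iv).}
\begin{enumerate}
\item[(i)] \emph{Identity}: $A$ is large in $A$.
\item[(ii)] \emph{Monotonicity}: if $C\subseteq B\subseteq A$ and $C$ is large in $A$, then $C$ is large in $B$ and $B$ is large in $A$.
\item[(iii)] \emph{Non-contradiction}: for each $x$, at most one of $A_{(x,0)}$, $A_{(x,1)}$ is large in $A$.
\item[(iv)] \emph{Chain condition}: the chains $A_0\supseteq A_1\supseteq\cdots$ of nonempty sets in which no $A_{i+1}$ is large in $A_i$ have bounded length.
\end{enumerate}
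\end{defn}

\begin{theorem}[Malliaris and Moran \cite{MM}]\label{t:main}
Each of the following holds if and only if $\mch$ is a Littlestone class.

\smallskip\noindent\textbf{A. Counting and sampling}
\begin{enumerate}
\item[A1.] The online Sauer--Shelah--Perles lemma holds for $\mch$.
\item[A2.] $\mch$ has online $\eps$-approximations.
\item[A3.] $\mch$ is online learnable.
\end{enumerate}
\textbf{B. Combinatorial parameters}
\begin{enumerate}
\item[B1.] The half-graphs of $\mch$ have bounded size.
\item[B2.] $\Ldim(\mch)<\infty$.
\item[B3.] The dual class, consisting of the functions $h\mapsto h(x)$ on $\mch$, is Littlestone.
\end{enumerate}
\textbf{C. Majorities}
\begin{enumerate}
\item[C1.] $\mch$ has linear-sized good subsets.
\item[C2.] There is an axiomatic notion of largeness for $\mch$.
\end{enumerate}
\textbf{D. Frequent approximations}
\begin{enumerate}
\item[D1.] $\mch$ has approximations of any one of the five kinds: globally stable, eventually stable, information stable, PAC-Bayes stable, or differentially private.
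\end{enumerate}
Moreover, a Littlestone class has approximations of all five kinds, and the SOA is a PEC learner for it with at most $\Ldim(\mch)$ mind changes.
\end{theorem}

The arguments for A1 and A3 are those of \cite{bdps}, and the arguments for C1 and C2 are those of \cite{MiSh,agnostic}. For A2 we follow the double sampling of \cite{adversarial}. Since no rate is required, a union bound can replace the chaining used there.

\begin{proof}
B2 is the definition of a Littlestone class, and B1 is equivalent to it by Lemma \ref{l:half}. Reversing the order of the indices turns a half-graph into a half-graph of the dual class, and conversely. This gives B3.

For each item in A and C, we first assume $\Ldim(\mch)=d<\infty$ and then prove the converse.

\smallskip
(A1) For each $T\subseteq[n]$ with $|T|\le d$, define an expert that simulates the SOA. At times outside $T$ it outputs the SOA's prediction. At times in $T$ it outputs the opposite label and stores the resulting example. By Lemma \ref{l:soa}, every realizable sequence is covered: take $T$ to be the times at which the SOA errs on it. Conversely, an expert covers only one branch of a tree. So a shattered tree of depth $n$ forces $2^n\le\binom n{\le d}$, that is, $n\le d$.

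\smallskip
(A2) Fix the adversary's randomness. Let $I'$ be an independent copy of $I$, hidden from the adversary. Given $I$, the expected average of $h(x_i)$ over $I'$ is its average over $[N]$. Hence $\Ex\,\Delta\le\Ex\,Z/n$, where
\[
Z=\sup_{h\in\mch}\Bigl|\sum_{i\in I}h(x_i)-\sum_{i\in I'}h(x_i)\Bigr|\le n.
\]
Condition on $I\cap I'$ and on $I\triangle I'=\{i_1<\dots<i_m\}$, where $m\le2n$ is even. Put $s_j=1$ if $i_j\in I$, and $s_j=-1$ otherwise. Then $s$ is uniform among the sign vectors with sum zero, and $x_{i_j}$ is a function of $s_1,\dots,s_{j-1}$. Extend these functions arbitrarily to all sign vectors. By A1,
\[
Z\le\max_e\Bigl|\sum_{j\le m}s_j\,e(x_{i_1},\dots,x_{i_j})\Bigr|,
\]
where $e$ ranges over at most $(m+1)^d$ experts. For independent uniform signs, each of these sums is a martingale, and the signs sum to zero with probability at least $1/(m+1)$. Azuma's inequality therefore gives
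\[
\Pr[Z>n^{2/3}]\le2(2n+1)^{d+1}e^{-n^{1/3}/4}.
\]
So $\Ex\,\Delta\to0$ uniformly, and Markov's inequality gives A2.

Conversely, let $N=2n$ and let the adversary descend a shattered tree of depth $N$, taking direction $1$ exactly when $i\in I$. A hypothesis realizing this branch shows that $\Delta\ge1/2$.

\smallskip
(A3) Apply Fact \ref{f:tools}(4) to the experts of A1. One of them reproduces the labels of the best $h\in\mch$, so the excess is at most $\sqrt{dn\log(n+1)}$. Conversely, on a uniformly random branch of a shattered tree of depth $n$, every predictor makes $n/2$ mistakes in expectation, while some $h\in\mch$ makes none.

\smallskip
(C1) View subsets of $X$ as subclasses of the dual class, whose dimension $d^*$ is finite by B3. If $Y$ is not $\eps$-good, some $h$ splits it into two parts of size at least $\eps|Y|$. By \eqref{e:drop}, one part has smaller dimension. Pass to that part and repeat. After at most $d^*$ steps we reach an $\eps$-good set of size at least $\eps^{d^*}|Y|$. Conversely, any $s\ge2$ points of a half-graph are split by some $h$ into parts of sizes $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$. So the points of a half-graph have no $\frac13$-good subset with more than one element.

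\smallskip
(C2) Declare $B$ large in $A$ when $\Ldim(B)=\Ldim(A)$. Then (i) and (ii) are immediate, (iii) is \eqref{e:drop}, and (iv) holds because the dimension drops at each step of a chain. Conversely, descend a shattered tree starting from $A_0=\mch$. By (iii), at each node we can choose a direction whose restriction is not large. The resulting sets are nonempty, so (iv) bounds the depth.

\smallskip
(D1) Eventual stability and the clause about the SOA are Theorem \ref{t:pec}. By Theorems \ref{t:frequent} and \ref{t:vote}, a Littlestone class has globally stable and differentially private approximations. Private approximations imply that $\mch$ is Littlestone, by Corollary \ref{c:lower}. Finally,
\begin{align*}
\text{globally stable}&\implies\text{frequent hypotheses}\implies\text{information stable}\\
&\implies\text{PAC-Bayes stable}\implies\text{Littlestone}.
\end{align*}
For the first arrow take $\alpha<\eta$ and $\beta=1/(2m)$, so that a hypothesis output with probability at least $\eta$ has loss at most $\beta$. The second arrow is Theorem \ref{t:vote}. For the third, let $P$ be the unconditional law of the output, so that $\Ex_S\kl(\mca(S)\,\|\,P)=I(S;\mca(S))$. The last is Corollary \ref{c:lower}.
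\end{proof}

\section{Some questions for future work}

(1) The frequency in Theorem \ref{t:frequent} is doubly exponentially small in $d$, because \eqref{e:rec} needs both copies to be sound. Is there an equally short argument with a linear recurrence?

(2) Theorem \ref{t:trace} uses the linear order of a half-graph. Can a similar score be defined directly on a shattered tree, avoiding the exponential loss in Lemma \ref{l:half}?

\section*{Appendix: Uncountable domains}

The standard assumption in \cite{MM} is that $X$ is Polish and $\mch=\{\mathtt h(\theta,\cdot):\theta\in\Theta\}$, with $\Theta$ Polish and $\mathtt h$ Borel. We check that our rules can then be taken universally measurable, as in \cite{universal}. The lower bounds use only finitely supported distributions and need no change.

For each $r$, the set of $\sigma$ with $\Ldim(\mch_\sigma)\ge r$ is analytic. So the SOA is universally measurable, which suffices for Theorem \ref{t:pec} and for A1--A3.

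Theorems \ref{t:frequent} and \ref{t:vote} also test hypotheses for equality and choose points of disagreement. For these we take the lazy learner of Lemma \ref{l:half}, with the zero function as its output on unrealizable sequences. We use the Jankov--von Neumann theorem \cite[18.1]{kechris}: a Borel subset of a product of two Polish spaces has a universally measurable selector, defined on its analytic projection.

This theorem first selects the parameter of a consistent hypothesis at each new node. Thus $f_\sigma$ is coded, universally measurably in $\sigma$, by a finite tree of parameters, and evaluating a code at a point is a Borel operation. The set of triples consisting of two codes and a point where they disagree is therefore Borel. It follows that equality of the coded hypotheses is coanalytic, and that a point of disagreement can be selected by the same theorem. Sorting the two codes in a fixed Borel linear order makes this choice symmetric. Universally measurable maps are closed under composition, so the proofs in \S\ref{s:frequent} apply as written.

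\end{document}
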